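\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Dmi}{D_{\min}}
\newcommand{\Dma}{D_{\max}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal and maximal operators]{Equality of minimal and maximal operators and $j$-selfadjointness for first order systems}
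\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a first order differential expression with smooth coefficients on a manifold. Neither symmetry nor ellipticity is assumed. We give a necessary and sufficient condition on the principal symbol for the minimal and maximal operators of $D+Q$ to coincide for every potential $Q$. For Dirac type expressions on the line this equality is a theorem of Brown, Klaus, Malamud, Mogilevskii and Wood. The same condition decides whether all $j$-symmetric smooth potentials give $j$-selfadjoint operators.

For a Hermitian symbol the condition says that, up to a negligible family, no curve moving at admissible speed reaches infinity in finite time. A one-sided version characterizes the vanishing of each deficiency index. In particular, the Chernoff--Wolf theorem has a converse: on an incomplete Riemannian manifold of dimension at least two, a suitable smooth Hermitian potential gives a Dirac operator an infinite deficiency index.
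\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a second countable smooth $d$-dimensional manifold without boundary, with a smooth positive density $\mu$. Let $E,F$ be Hermitian vector bundles of finite rank over $M$. We study the expression
\[
D(Q)u:=Du+Qu,
\]
where $D:C^\infty(E)\to C^\infty(F)$ is of first order with smooth coefficients and the potential $Q$ is a measurable section of $\Hom(E,F)$. We write $D^\dagger$ for the formal adjoint. The principal symbol $\sigma(\xi)$ is complex linear in the covector $\xi$ and is defined by
\begin{equation}\label{symbol}
D(\chi u)=\chi Du-i\sigma(d\chi)u,\qquad \chi\in C^\infty(M,\C).
\end{equation}
It is called \emph{Hermitian} if $E=F$ and $\sigma(\xi)^*=\sigma(\xi)$ for real $\xi$.

The maximal operator $\Dma(Q)$ acts in the sense of distributions on
\[
\dom\Dma(Q)=\{u\in L^2(E):\ Qu\in L^1_\loc(F),\ D(Q)u\in L^2(F)\}.
\]
The minimal operator $\Dmi(Q)$ is its restriction to the closure, in this space with the graph norm, of the compactly supported elements.

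Brown, Klaus, Malamud, Mogilevskii and Wood \cite[Theorem 1.1]{BKMMW} proved that
\begin{equation}\label{main}
\Dmi(Q)=\Dma(Q)
\end{equation}
for all $Q\in L^1_\loc(\R,\C^{n\times n})$ when $D=J_n\,d/dx$ on $\R$, with a constant matrix $J_n=-J_n^*=-J_n^{-1}$. They reduced the problem to the selfadjoint case treated by Lesch and Malamud \cite{LM}, and deduced an extension of the $j$-selfadjointness theorem of Cascaval and Gesztesy \cite{CG}.

In several variables, sufficient conditions go back to Wolf \cite{Wo} and Chernoff \cite{Ch}. Equality \eqref{main} holds for smooth $Q$ whenever $\|\sigma(\xi)\|\le|\xi|$ for some complete Riemannian metric, see \cite[Theorem 1.2]{BB} and \cite[Theorem 3.1]{BBa}. Related criteria for symmetric systems are in \cite{CM,NN,Pa}. As noted in \cite{NN}, completeness is not necessary for an individual operator: the free Dirac operator on $\R^3\setminus\{0\}$ is essentially selfadjoint.

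Here we determine all $D$ for which \eqref{main} holds for every potential. For a section $R$ of $\Hom(F,E)$ define a complex vector field $Z_R$ by
\[
\xi(Z_R)=\tr(\sigma(\xi)R).
\]
We call $R$ a \emph{current} if $R\in L^1$ and $\Div Z_R\in L^1$, the divergence being taken with respect to $\mu$ in the sense of distributions. The number $\int_M\Div Z_R\,d\mu$ is its \emph{flux}.

\begin{theorem}\label{thA}
For any first order expression $D$ the following are equivalent:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\Dmi(Q)=\Dma(Q)$ for every measurable $Q$;
\item $\Dmi(Q)=\Dma(Q)$ for every smooth $Q$;
\item every current has zero flux;
\item for every nonnegative $h\in L^1(M)$,
\[
\inf_{\chi\in C_c^\infty(M,\C)}\int_M\bigl(|1-\chi|^2+\|\sigma(d\chi)\|^2\bigr)h\,d\mu=0.
\]
\end{enumerate}
If $E=F$ and $j$ is a smooth fibrewise conjugation with $jDj=D^\dagger$, they are also equivalent to
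\begin{enumerate}
\item[\rm(v)] $\Dmi(Q)$ is $j$-selfadjoint, that is $j\Dmi(Q)j=\Dmi(Q)^*$, for every smooth $Q$ with $jQj=Q^*$.
\end{enumerate}
\end{theorem}

For $D=J_n\,d/dx$, condition (iv) is verified by dilating one cut-off function, so the theorem contains \cite[Theorem 1.1]{BKMMW}. The implication (iv)$\Rightarrow$(i) is the classical cut-off argument. The main point is the converse.

For Hermitian symbols the criterion can be stated geometrically. Below $B_+$ denotes the positive part of a Hermitian matrix $B$.

\begin{definition}\label{def}
A locally Lipschitz curve $\gamma:[0,T)\to M$, $0<T<\infty$, is an \emph{escape curve} if it eventually stays outside each compact set and, for a.e.\ $s$,
\[
\xi(\dot\gamma(s))\le\|\sigma(\xi)\|\quad\text{for all real }\xi\in T^*_{\gamma(s)}M.
\]
We call $D$ \emph{essentially complete} if there is a Borel set $N$ with $\mu(N)=0$ in which every escape curve spends a set of times of positive measure.

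For a Hermitian symbol, \emph{forward} escape curves and essential \emph{forward} completeness are defined in the same way with $\|\sigma(\xi)_+\|$ in place of $\|\sigma(\xi)\|$. The \emph{backward} notions are the forward ones for $-D$.
\end{definition}

\begin{theorem}\label{thB}
If the symbol is Hermitian, then \eqref{main} holds for every $Q$ if and only if $D$ is essentially complete.
\end{theorem}

For $D=D^\dagger$ and Hermitian $Q\in L^\infty_\loc$, let $n_\pm(Q)=\dim\ker(\Dma(Q)\mp i)$ be the deficiency indices of $\Dmi(Q)$.

\begin{theorem}\label{thC}
Let $D=D^\dagger$. If $D$ is essentially forward complete, then $n_-(Q)=0$ for every Hermitian $Q\in L^\infty_\loc$. Otherwise there is a smooth Hermitian $Q$ with $n_-(Q)>0$, and with $n_-(Q)=\infty$ if $d\ge2$. The same holds for $n_+$ and essential backward completeness.
\end{theorem}

\begin{corollary}\label{cor}
Let $M$ be a connected Riemannian manifold with $d\ge2$, and let $D=D^\dagger$ be a Dirac operator, that is $\sigma(\xi)^2=|\xi|^2I$ for real $\xi$. Then $D+Q$ is essentially selfadjoint on $C_c^\infty(E)$ for every smooth Hermitian $Q$ if and only if $M$ is complete. If $M$ is incomplete, some such $Q$ has $n_-(Q)=\infty$.
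\end{corollary}

When $E$ has rank one, the criterion in Theorem \ref{thC} amounts to the Povzner--Nelson theorem, which relates essential skew-adjointness of a vector field to completeness of almost all its trajectories (see \cite{Ne}). For systems there is a further difficulty. Duality produces a current of arbitrary rank, whereas the Lagrange identity involves only currents of rank one.

Section \ref{sec2} relates currents to cut-off functions and to escape curves. Section \ref{sec3} shows that a current can be replaced by one of rank at most one with almost the same divergence. Section \ref{sec4} constructs the potentials, proves the results above and gives examples separating the criteria.

\section{Currents and escape curves}\label{sec2}

\subsection{The Lagrange identity and smoothing}
Inner products are linear in the first argument, $u\otimes v^*=\langle\cdot,v\rangle u$, and $\|\cdot\|_1$ is the trace norm in a fibre. Supports are closed in $M$. We fix an auxiliary Riemannian metric and a locally finite partition of unity $\{\psi_k\}\subset C_c^\infty(M)$.

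We use Friedrichs' lemma in the following form, see \cite{Fr} and \cite[Section 3.1]{CM}.

\begin{lemma}\label{fried}
Let $L$ be a first order expression with smooth coefficients, $p\in\{1,2\}$ and $f,Lf\in L^p_\loc$. For each continuous $\kappa>0$ and each $\eps>0$ there is a smooth $\tilde f$, supported in any prescribed neighbourhood of $\supp f$, with
\[
\int_M\bigl(|f-\tilde f|^p+|Lf-L\tilde f|^p\bigr)\kappa\,d\mu<\eps.
\]
\end{lemma}

The section $\tilde f$ is obtained from a partition of unity and convolutions with nonnegative kernels in unitary frames. Hence it is Hermitian, or nonnegative, if $f$ is.

For $Q\in L^\infty_\loc$ the lemma shows that $\Dmi(Q)$ is the closure of $D(Q)$ on $C_c^\infty(E)$, so that
\begin{equation}\label{adj}
\Dmi(Q)^*=D^\dagger_{\max}(Q^*).
\end{equation}
Together with \eqref{symbol} it also gives the Lagrange identity
\begin{equation}\label{lag}
\langle Du,v\rangle-\langle u,D^\dagger v\rangle=-i\Div Z_{u\otimes v^*}
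\end{equation}
for $u,v,Du,D^\dagger v\in L^2_\loc$. The left side does not change when a potential is added to $D$. If $D=D^\dagger$, then
\begin{equation}\label{lag2}
\Div Z_{u\otimes u^*}=-2\im\langle Du,u\rangle.
\end{equation}

Finally, Lemma \ref{fried} with $LR=\Div Z_R$ replaces any current by a smooth one with arbitrarily close flux. A smooth nonnegative current can then be made positive definite by adding $\sum\eps_k\psi_kI$ with sufficiently small $\eps_k>0$.

\subsection{Cut-off functions}

\begin{proposition}\label{easy}
In Theorem \ref{thA}, {\rm(iii)}$\Rightarrow${\rm(iv)}$\Rightarrow${\rm(i)}.
\end{proposition}

\begin{proof}
Suppose that (iv) fails for some $h$. Then $(1,0)$ lies outside the closure of the subspace $\{(\chi,\sigma(d\chi))\}$ in $L^2(h\mu)$. So there are a function $f$ and a section $B$ of $\Hom(F,E)$, both in $L^2(h\mu)$, with $\int fh\,d\mu\ne0$ and
\[
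\int\bigl(\chi f+\tr(\sigma(d\chi)B)\bigr)h\,d\mu=0,\qquad\chi\in C_c^\infty(M).
\]
Thus $\Div Z_{hB}=fh$, and $hB$ is a current with nonzero flux.

Now assume (iv) and let $u\in\dom\Dma(Q)$. Take $h=|u|^2+|D(Q)u|^2$. By \eqref{symbol}, the sections $\chi u$ approximate $u$ in the graph norm.
\end{proof}

\subsection{Escape curves}
In this subsection the symbol is Hermitian, so that $Z_R$ is real for Hermitian $R$.

\begin{lemma}\label{flow}
Let $R$ be a smooth Hermitian current with positive flux. Choose a smooth integrable $h>\|R\|_1+|\Div Z_R|$. Let $\Phi_s$ be the local flow of $Z_R/h$ and $T(x)$ the forward lifetime of $x$. Then $\mu\{T<\infty\}>0$.
\end{lemma}

\begin{proof}
The measure $\nu=h\mu$ is finite. The $\nu$-divergence of $Z_R/h$ is $a=h^{-1}\Div Z_R$, and $|a|\le1$. By Liouville's formula,
\begin{equation}\label{liou}
\nu(\Phi_s(B))=\int_B\exp\Bigl(\int_0^sa\circ\Phi_r\,dr\Bigr)d\nu
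\end{equation}
for Borel sets $B\subset\{T>s\}$. If $T=\infty$ a.e., dominated convergence gives $\nu(M)\ge\nu(M)+s\int a\,d\nu+o(s)$ as $s\downarrow0$. This is impossible, because $\int a\,d\nu$ is the flux.
\end{proof}

\begin{proposition}\label{geom}
{\rm(i)} $D$ is essentially complete if and only if every current has zero flux.

{\rm(ii)} $D$ is essentially forward complete if and only if no nonnegative current has positive flux.
\end{proposition}

\begin{proof}
If $R=R_1+iR_2$ with Hermitian $R_1,R_2$, then $Z_{R_1}=\re Z_R$ and $Z_{R_2}=\im Z_R$. Hence a current with nonzero flux exists exactly when a Hermitian current with positive flux does.

We prove both statements together. For Hermitian $B$ put $p(B)=\|B\|$ in case (i) and $p(B)=\|B_+\|$ in case (ii); both are sublinear. In case (ii), escape curves are understood to be forward. We say that a curve \emph{avoids} $N$ if it is outside $N$ for a.e.\ time.

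Suppose there is a Hermitian current $R$ with positive flux, nonnegative in case (ii). We may take it smooth and apply Lemma \ref{flow}. Since $\xi(Z_R/h)\le p(\sigma(\xi))$, every trajectory with finite lifetime is an escape curve. Let $N$ be a null set. Each $\Phi_s^{-1}(N)$ is null, so by Fubini's theorem the trajectory of almost every point avoids $N$. Hence the completeness condition fails.

Conversely, suppose that each null set is avoided by some escape curve. Let $\mathcal K$ consist of the real pairs $(f,b)\in L^\infty\times L^\infty$ for which there is a null set $N$ such that
\begin{equation}\label{cone}
\int_0^Tf(\gamma(s))\,ds\le\int_0^Ts\,b(\gamma(s))\,ds
\end{equation}
for all escape curves avoiding $N$. This does not depend on the Borel representatives of $f$ and $b$. The set $\mathcal K$ is a convex cone, and $(1,0)\notin\mathcal K$.

We claim that $\mathcal K$ is weak$^*$ closed. By the Krein--\v Smulian theorem and separability of $L^1$, it suffices to consider a bounded weak$^*$ convergent sequence in $\mathcal K$. It converges weakly in $L^2$ of a finite measure equivalent to $\mu$. By Mazur's lemma, suitable convex combinations converge boundedly outside a null set. Adjoin to this set their countably many null sets $N$. Then \eqref{cone} passes to the limit by dominated convergence.

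By separation there are real $g,h\in L^1$ with $\int g\,d\mu>0$ and $\int fg\,d\mu\le\int bh\,d\mu$ on $\mathcal K$. As $(0,b)\in\mathcal K$ for $b\ge0$, we have $h\ge0$. For real $\chi\in C_c^\infty(M)$ and any escape curve,
\[
\int_0^T\chi(\gamma)\,ds=-\int_0^Ts\,d\chi(\dot\gamma)\,ds.
\]
Therefore $(\chi,p(-\sigma(d\chi)))\in\mathcal K$, and
\[
\int\chi g\,d\mu\le\int p(-\sigma(d\chi))\,h\,d\mu.
\]
So the linear functional $-\sigma(d\chi)\mapsto\int\chi g\,d\mu$ is well defined on a subspace of the Hermitian sections in $L^1(h\mu)$. By the Hahn--Banach theorem it extends to a functional $B\mapsto\int\tr(BC)h\,d\mu$ dominated by $\int p(B)h\,d\mu$, where $C$ is bounded and Hermitian. In case (ii), testing with $B\le0$ gives $hC\ge0$. Finally $\Div Z_{hC}=g$, so $hC$ is the required current.
\end{proof}

\begin{remark}
Condition (iii) of Theorem \ref{thA} is a version of Gaffney's $L^1$ divergence theorem \cite{Ga}. The speed constraint in Definition \ref{def} is the subunit condition of \cite{CM}. Discarding curves by means of a null set is the notion of zero $\infty$-modulus \cite{DJS}. The proof above is in the spirit of the duality for $p$-modulus in \cite{ADS}.
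\end{remark}

\section{Currents of rank one}\label{sec3}

By the \emph{Hermitian case} we mean that the symbol is Hermitian and $R$ is positive definite.

\begin{theorem}\label{rank}
Let $R$ be a smooth current and $\eps>0$. There are an open set $G\subset M$, smooth sections $w,z$ of $E,F$ over $G$, and $\varphi\in C^\infty(M,\C)$ with $\supp\varphi\subset G$, such that $Z_{w\otimes z^*}$ has no zeros in $G$, the section $R'=\varphi^2w\otimes z^*$ is a current, and
\[
\int_M|\Div Z_{R'}-\Div Z_R|\,d\mu<\eps.
\]
In the Hermitian case one can take $z=w$ and $\varphi$ real.
\end{theorem}

We shall write $R(x)$ as the mean of a loop of rank one operators and run rapidly through these loops. This device, and the construction of loops with a prescribed mean, come from Gromov's convex integration \cite[Section 2.4]{Gr}.

Throughout the section $Z=Z_R$, $M_0=\{Z\ne0\}$, and $\cH$ is the $(d-1)$-dimensional Hausdorff measure.

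\subsection{Exceptional sets and the phase function}

\begin{lemma}\label{cut}
There is a continuous $\kappa>0$ on $M_0$ with the following property. If $S$ is relatively closed in $M_0$ and $\int_S\kappa\,d\cH<\eps$, then there is a smooth $\eta:M\to[0,1]$ with $\supp\eta\subset M_0\setminus S$ and
\[
\int_M|\Div(\eta^2Z)-\Div Z|\,d\mu<2\eps.
\]
\end{lemma}

\begin{proof}
Since $\Div Z=0$ a.e.\ outside $M_0$, the integral is at most $2c(\eta)$, where
\[
c(\eta)=\int_{M_0}\bigl(|Z\eta|+(1-\eta)|\Div Z|\bigr)d\mu.
\]
The functional $c$ is subadditive under products of $[0,1]$-valued functions.

Take a smooth $\beta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\beta_k=\beta(|Z|/\delta_k)$ and $\eta_0=\sum\psi_k\beta_k$. Then $\supp\eta_0\subset M_0$ and
\[
Z\eta_0=\sum_k\bigl((\beta_k-1)Z\psi_k+\psi_kZ\beta_k\bigr).
\]
On $\supp\psi_k$ the function $Z\beta_k$ is bounded uniformly in $\delta_k$, and it vanishes unless $0<|Z|\le2\delta_k$. By dominated convergence, $c(\eta_0)$ can be made arbitrarily small.

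Next cover $M_0$ by a locally finite family of compact sets $L_k\subset M_0$. For a ball of small radius $r$ centred in $L_k$, a standard function which vanishes on it and equals $1$ outside the doubled ball has $c\le C_kr^{d-1}$. The compact set $S\cap L_k$ is covered by finitely many such open balls, of arbitrarily small radii $r_l$, with
\[
\sum r_l^{d-1}\le C\,\cH(S\cap L_k)+\eps_k.
\]
Here $C$ depends only on $d$, and $\eps_k>0$ is arbitrary. We take the radii so small that the family of all doubled balls is locally finite in $M_0$. Let $\eta_1$ be the product of the corresponding functions. If $\kappa\ge C\sum C_k1_{L_k}$, we can achieve $c(\eta_0)+c(\eta_1)<\eps$. Then $\eta=\eta_0\eta_1$ is as required.
\end{proof}

A function $t$ with $Zt\ne0$ everywhere need not exist. We allow it to have creases, but only on integer levels.

\begin{lemma}\label{phase}
For each $\eps>0$ there are a continuous proper function $t:M_0\to\R$ and a relatively closed set $S\subset M_0$ with $\int_S\kappa\,d\cH<\eps$ such that near each point of $M_0\setminus S$ one of the following holds:
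\begin{enumerate}\def\labelenumi{\rm(\alph{enumi})}
\item $t$ is smooth and $Zt\ne0$;
\item $t=q\pm|r|$, where $q\in\Z$ and $r$ is a smooth real function with $Zr\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ stand for $\re Z$ or $\im Z$. Where $X\ne0$, the numbers $Xf$ and $X^2f$ are independent linear functions of the $2$-jet of $f$. By Thom's jet transversality theorem \cite[Chapter 3]{Hi}, there is a smooth proper $t_0:M_0\to\R$ such that, for both choices of $X$, zero is a regular value of $Xt_0$ and of $(Xt_0,X^2t_0)$ on $\{X\ne0\}$. Hence the relatively closed set $W=\{x\in M_0:Zt_0=0\}$ has locally finite $\cH$-measure. Up to an $\cH$-null set, it lies in the union of the two hypersurfaces
\[
W_X=\{Xt_0=0,\ X^2t_0\ne0\}.
\]
Note that $X$ is transversal to $W_X$.

Write $m=\kappa\cH$. By inner regularity there is a family of disjoint compact sets $K_k\subset W$, locally finite in $M_0$, with $m(W\setminus\bigcup K_k)<\eps/2$. We can arrange that each $K_k$ lies in one $W_X$, and that on $K_k$ the function $X^2t_0$ has constant sign and $t_0$ oscillates by less than $1$. Choose open sets $K_k\subset O_k'\Subset O_k\Subset W_X$ of that hypersurface with $\sum m(\overline O_k\setminus K_k)<\eps/2$.

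If $O_k$ and $\delta_k<1$ are small enough, the flow of $X$ gives embedded cylinders
\[
C_k=\{(r,y):|r|\le\delta_k,\ y\in\overline O_k\},\qquad X=\partial_r,
\]
which are disjoint and locally finite, and on which the sign and oscillation conditions persist.

Suppose that $X^2t_0>0$ on $C_k$; in the other case apply the following change to $-t_0$. Choose $q\in\Z$ with $t_0-3\le q+|r|\le t_0$ on $C_k$. Let $\alpha\in C_c^\infty(O_k)$ and $\beta\in C_c^\infty(-\delta_k,\delta_k)$ take values in $[0,1]$. We require that $\alpha=1$ on $O_k'$, and that $\beta$ be even, nonincreasing in $|r|$ and equal to $1$ near $0$. On $C_k$ put
\[
t=t_0+\alpha(y)\beta(r)(q+|r|-t_0),
\]
and put $t=t_0$ outside the cylinders. Then $|t-t_0|\le3$, so $t$ is proper. For $r\ne0$,
\[
\operatorname{sgn}(r)\,\partial_rt=(1-\alpha\beta)|\partial_rt_0|+\alpha\beta+\alpha|\beta'|(t_0-q-|r|)>0.
\]
Thus $Xt\ne0$ there, and $Zt\ne0$ because $t$ is real. Near $O_k'$ we have $t=q+|r|$.

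Consequently (a) holds outside $W\cup\bigcup\overline O_k$, and (b) holds near each $O_k'$. The set
\[
S=\Bigl(W\cup\bigcup\overline O_k\Bigr)\setminus\bigcup O_k'
\]
is relatively closed, because $W\cap C_k\subset\{r=0\}$. It satisfies $m(S)<\eps$.
\end{proof}

\subsection{Loops with a prescribed mean}
Fix $t$ and $S$ as in Lemma \ref{phase}. The quotient
\[
A=\sigma(dt)/Zt
\]
extends smoothly to $M_0\setminus S$, since it equals $\sigma(dr)/Zr$ in case (b). It satisfies $\tr(AR)=1$.

Let $\mathcal E=E\oplus F$ and $\mathcal R=\Hom(F,E)$. In the Hermitian case let instead $\mathcal E=\{(w,w):w\in E\}$, and let $\mathcal R$ consist of the Hermitian endomorphisms; then $A$ is Hermitian. Put
\[
\pi(w,z)=w\otimes z^*,\qquad H_x=\{P\in\mathcal R_x:\tr(A(x)P)=1\}.
\]

\begin{lemma}\label{loops}
There are a relatively closed set $S'\subset M_0\setminus S$ with $\cH(S')=0$ and, over $G=M_0\setminus(S\cup S')$, a smooth family $e(x,s)\in\mathcal E_x$, $s\in\R/\Z$, such that $P=\pi(e)$ satisfies
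\begin{equation}\label{mean}
\tr(AP)=1,\qquad\int_0^1P\,ds=R,\qquad\int_0^1\|P\|_1\,ds\le2\|R\|_1.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: finite decompositions.} Call a finite family $\{P_l\}\subset H_x$ \emph{good} if it affinely spans $H_x$ over $\R$ and there are $c_l>0$ with
\[
\sum c_lP_l=R(x),\qquad\sum c_l\|P_l\|_1<2\|R(x)\|_1.
\]
Then $\sum c_l=1$ automatically. The real span of $H_x$ is $\{P\in\mathcal R_x:\tr(AP)\in\R\}$, and these spaces form a smooth bundle. So goodness is stable under small changes of $x$ and of $P_l\in H_x$: correcting $(c_l)$ by the solution of least norm gives coefficients that depend smoothly on these data.

We claim that $\pi(\mathcal E_x)$ contains a good family. Take a full-dimensional simplex in $H_x$ with barycentre $R(x)$. Take it so small that each vertex $V$ has $\|V\|_1<2\|R(x)\|_1$, and is positive definite in the Hermitian case. It suffices to write $V$ as an average of elements of $\pi(\mathcal E_x)\cap H_x$ whose average trace norm is at most $\|V\|_1$.

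The singular value decomposition gives $V=B_1B_2^*$ with $B_1:\C^n\to E_x$ and $B_2:\C^n\to F_x$, both of Hilbert--Schmidt norm $\|V\|_1^{1/2}$. In the Hermitian case $B_1=B_2$. The matrix $B_2^*AB_1$ has trace $1$. By convexity of the numerical range and induction on the dimension, there is an orthonormal basis $f_1,\dots,f_n$ in which all its diagonal entries equal $1/n$. The operators $n\,\pi(B_1f_l,B_2f_l)$ then lie in $H_x$ and have average $V$. The bound on their average norm is the Cauchy--Schwarz inequality.

\emph{Step 2: a base section.} Let $\Omega\subset\mathcal E|_{M_0\setminus S}$ be the open set where $\langle Aw,z\rangle\ne0$, or where $\langle Aw,w\rangle>0$ in the Hermitian case. Its fibres are nonempty and connected. Indeed, in the first case a fibre is the complement of the zero set of a nonzero polynomial in $(w,\bar z)$. In the second it deformation retracts onto the positive spectral subspace of $A$ minus the origin, and this is a nonzero complex subspace.

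Triangulate $M_0\setminus S$ smoothly and so finely that $\Omega$ has a continuous section $e_\Delta$ near each closed $d$-simplex $\Delta$. Consider a common $(d-1)$-face of $\Delta$ and $\Delta'$. Since $\Omega$ is open with connected fibres, $e_\Delta$ and $e_{\Delta'}$ are homotopic through sections of $\Omega$ near each point of the face. Subdivide the face into finitely many simplices $\Sigma$, near each of which such a homotopy exists.

On each $\Sigma$ erect a thin pyramid in $\Delta'$, inside the domain of the homotopy. Do this so that different pyramids meet only along the boundaries of their bases. On the pyramid minus $\partial\Sigma$ choose a continuous homotopy parameter, equal to $0$ on the base and to $1$ on the rest of the boundary. Use the homotopies in the pyramids and the sections $e_\Delta$ elsewhere. This gives a continuous section of $\Omega$ outside $S'=\bigcup\partial\Sigma$, which is relatively closed and $\cH$-null. Approximating it, we obtain a smooth section $e_0$ of $\Omega$ over $G$.

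\emph{Step 3: loops.} On $\Omega$ define the normalization
\[
\mathcal N(w,z)=(w/\langle Aw,z\rangle,z),
\]
or $\mathcal N(w,w)=\langle Aw,w\rangle^{-1/2}(w,w)$ in the Hermitian case. Then $\pi\mathcal N$ maps $\Omega_x$ to $H_x$.

For $x_0\in G$, Step 1 and connectedness give a smooth path $p:[0,1]\to\Omega_{x_0}$, starting at $e_0(x_0)$, whose image under $\pi\mathcal N$ contains a good family. In a local trivialization, the paths $p(x,\tau)=p(\tau)+e_0(x)-e_0(x_0)$ have the same properties at all $x$ near $x_0$. We obtain a countable locally finite cover $\{U_k\}$ of $G$ with such paths $p_k$.

Choose $\alpha_k\in C_c^\infty(U_k)$ with values in $[0,1]$ such that the sets $\{\alpha_k=1\}$ cover $G$. Choose $\beta_k\in C_c^\infty(0,1)$ with range $[0,1]$ and pairwise disjoint supports. Put
\[
\hat e(x,s)=\mathcal N\Bigl(e_0(x)+\sum_k\bigl[p_k(x,\alpha_k(x)\beta_k(s))-e_0(x)\bigr]\Bigr).
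\]
The sum is locally finite in $x$ and has at most one nonzero term. So $\hat e$ is a smooth family of loops, and each loop $\hat P(x,\cdot)=\pi(\hat e(x,\cdot))$ lies in $H_x$ and contains a good family.

\emph{Step 4: the mean.} Fix $x_0$ and a good family $\{\hat P(x_0,s_l)\}$. Take smooth strictly positive probability densities $\delta_l$ on $\R/\Z$, concentrated sufficiently close to $s_l$. Apply the stability statement of Step 1 to the averages $\int\delta_l(s)\hat P(x,s)\,ds$. For $x$ near $x_0$ it gives smooth $c_l(x)>0$ such that $a=\sum c_l\delta_l$ satisfies
\[
a>0,\quad\int a\,ds=1,\quad\int a\hat P\,ds=R,\quad\int a\|\hat P\|_1\,ds<2\|R\|_1.
\]
These conditions are convex in $a$. A partition of unity therefore gives such a function on all of $G\times\R/\Z$. Reparametrizing $\hat e$ by $\int_0^sa(x,s')\,ds'$ yields \eqref{mean}.
\end{proof}

\subsection{Rapid oscillations}

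\begin{proof}[Proof of Theorem \ref{rank}]
Apply Lemma \ref{phase} with $\eps/4$, and then Lemma \ref{loops}. The set $S\cup S'$ is relatively closed in $M_0$, so Lemma \ref{cut} gives $\eta$ with $\supp\eta\subset G$ and
\begin{equation}\label{half}
\int_M|\Div(\eta^2Z)-\Div Z|\,d\mu<\eps/2.
\end{equation}
Put $Y(x,s)=Z_{P(x,s)}$. By \eqref{mean}, $\int_0^1Y\,ds=Z$, and $Yt=Zt$ off the creases. Off the creases define
\[
b(x,s)=\frac1{2Zt}\int_0^s\bigl[2(Z-Y)\eta+\eta\Div_x(Z-Y)\bigr](x,s')\,ds',
\]
where $(Z-Y)\eta$ is the derivative of $\eta$ along $Z-Y$. The integrand has mean zero. Hence $b$ is $1$-periodic in $s$ and vanishes for $s\in\Z$. It also vanishes outside $\supp\eta$, and it is real in the Hermitian case.

Given positive integers $m_k$, $k\in\Z$, define on $G\cap\{k\le t\le k+1\}$
\[
(w,z)=e(x,m_kt),\qquad\varphi=\eta+m_k^{-1}b(x,m_kt).
\]
The integer levels of $t$ in $G$ are smooth hypersurfaces and contain all creases. These functions are smooth up to such a level from either side, with the common boundary values $e(x,0)$ and $\eta$. Hence they are locally Lipschitz, and divergences can be computed almost everywhere.

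With $m=m_k$ and $s=mt$, we have $Z_{R'}=(\eta+b/m)^2Y$. Since $Yt=Zt$ does not depend on $s$, the chain rule gives
\begin{align*}
\Div Z_{R'}&=\Div_x\bigl((\eta+b/m)^2Y\bigr)+2(\eta+b/m)(\partial_sb)\,Zt\\
&=\Div_x(\eta^2Y)+\Div_x(\eta^2(Z-Y))+O(1/m)\\
&=\Div(\eta^2Z)+O(1/m).
\end{align*}
The error is uniform on $L_k=\supp\eta\cap\{k\le t\le k+1\}$, which is a compact subset of $G$ because $t$ is proper.

As $dt\ne0$ a.e.\ in $G$, the image of $\mu|_{L_k}$ under $t$ is absolutely continuous. Approximate $\|P(x,s)\|_1$ uniformly by trigonometric polynomials in $s$ and use the Riemann--Lebesgue lemma. This gives
\[
\lim_{m\to\infty}\int_{L_k}\|R'\|_1\,d\mu=\int_{L_k}\eta^2\int_0^1\|P\|_1\,ds\,d\mu\le2\int_{L_k}\|R\|_1\,d\mu.
\]
Choose each $m_k$ so large that the errors in both formulas have small sum over $k$. Then $R'\in L^1$, and the required estimate follows from \eqref{half}. Also $\langle Aw,z\rangle=1$, so $Z_{w\otimes z^*}\ne0$ in $G$.

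Finally mollify $\varphi,w,z$ using a partition of unity in $G$. The errors can be made as small as we like, both uniformly and in $W^{1,1}$, on each member of a locally finite compact cover. The same is then true for $\varphi^2w\otimes z^*$. The support of $\varphi$ can be kept in a neighbourhood of $\supp\eta$ which is closed in $M$ and contained in $G$. So all the stated properties are preserved.
\end{proof}

\section{Non-selfadjoint and symmetric first order operators}\label{sec4}

\subsection{Non-selfadjoint and $j$-symmetric operators}
We first reduce the construction of a smooth potential to linear algebra.

\begin{lemma}\label{pot}
Let $\mathcal Q$ be a smooth real subbundle of $\Hom(E,F)$. Let $u,v$ be smooth sections of $E,F$, and let $f\in L^2(F)$, $f'\in L^2(E)$. Suppose that for a.e.\ $x$ the system
\begin{equation}\label{sys}
qu=f-Du,\qquad q^*v=f'-D^\dagger v
\end{equation}
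has a solution $q\in\mathcal Q_x$. Then there is a smooth section $Q$ of $\mathcal Q$ with $(D+Q)u\in L^2$ and $(D^\dagger+Q^*)v\in L^2$.
\end{lemma}

\begin{proof}
The solution $q(x)$ of least Hilbert--Schmidt norm is measurable. On $\supp\psi_k$ the sections $u,v$ are bounded and $qu,q^*v$ are square integrable. Replace $q$ by zero where its norm is very large, and then approximate in $L^2$. This gives a smooth section $Q_k$ of $\mathcal Q$ with
\[
\|\psi_k(Q_k-q)u\|_{L^2}+\|\psi_k(Q_k-q)^*v\|_{L^2}<2^{-k}.
\]
Take $Q=\sum\psi_kQ_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Proposition \ref{easy}, the equivalence of (i)--(iv) will follow from (ii)$\Rightarrow$(iii).

Suppose that some current has nonzero flux. Smoothing it and applying Theorem \ref{rank}, we obtain a current $R'=\varphi^2w\otimes z^*$ for which $g=\Div Z_{R'}$ has nonzero integral. Choose a smooth positive $\lambda\in L^2(M)$ with $\lambda^2\ge\|R'\|_1+|g|$. Choose a smooth $\zeta:M\to[0,1]$, supported in $G$ and equal to $1$ on $\supp\varphi$. Put
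\[
u=\zeta\lambda\frac w{|w|},\qquad v=\frac{\bar\varphi^2|w|}\lambda\,z,\qquad f=0,\qquad f'=-\frac{i\bar g}{\lambda^2}\,u.
\]
These sections are smooth on $M$, and $|u|,|v|,|f'|\le\lambda$. Moreover $u\otimes v^*=R'$ and $\langle u,f'\rangle=ig$. By \eqref{lag}, the right sides $a=-Du$ and $a'=f'-D^\dagger v$ of \eqref{sys} satisfy
\begin{equation}\label{comp}
\langle a,v\rangle=\langle u,a'\rangle.
\end{equation}

Where $v\ne0$ we have $u\ne0$, and by \eqref{comp} a solution of \eqref{sys} is
\[
q=\frac{a\otimes u^*}{|u|^2}+\frac{v\otimes a'^*}{|v|^2}-\langle a,v\rangle\frac{v\otimes u^*}{|u|^2|v|^2}.
\]
The first derivatives of a smooth section vanish a.e.\ on its zero set. So a.e.\ on $\{v=0\}$ we have $D^\dagger v=0$, $g=0$ and $a'=0$. There only the equation $qu=a$ remains, and it is solvable a.e.\ because $a=0$ a.e.\ on $\{u=0\}$.

Lemma \ref{pot} and \eqref{adj} give a smooth $Q$ with $u\in\dom\Dma(Q)$ and $v\in\dom\Dmi(Q)^*$. By \eqref{lag},
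\[
(\Dma(Q)u,v)-(u,\Dmi(Q)^*v)=-i\int g\,d\mu\ne0.
\]
Thus $u\notin\dom\Dmi(Q)$, and (ii) fails.

Now let $jDj=D^\dagger$. For smooth $Q$ with $jQj=Q^*$, formula \eqref{adj} reads $\Dmi(Q)^*=j\Dma(Q)j$. Hence $j$-selfadjointness is equivalent to \eqref{main}, and (ii) implies (v). For (v)$\Rightarrow$(iii) it is enough to solve the same system \eqref{sys} in the subbundle $\{q:jqj=q^*\}$.

This subbundle consists of the operators that are symmetric for the nondegenerate symmetric bilinear form $[y,y']=\langle y,jy'\rangle$. The system becomes $qu=a$, $q(jv)=ja'$, and \eqref{comp} becomes $[a,jv]=[u,ja']$. It therefore has a symmetric solution wherever $u$ and $jv$ are linearly independent.

For real $\xi$, the identity $jDj=D^\dagger$ gives $\sigma(\xi)^*=-j\sigma(\xi)j$. So the form $[\sigma(\xi)\,\cdot\,,\cdot\,]$ is antisymmetric. Where $v\ne0$ we have $Z_{R'}\ne0$, so $[\sigma(\xi)u,jv]=\xi(Z_{R'})\ne0$ for some $\xi$. This proves the independence. On $\{v=0\}$ the single equation $qu=a$ has a symmetric solution a.e.
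\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Combine Theorem \ref{thA} with Proposition \ref{geom}(i).
\end{proof}

\subsection{Deficiency indices of symmetric operators}

\begin{proof}[Proof of Theorem \ref{thC}]
Passing to $-D$ interchanges the two assertions, so we consider $n_-$. If $\Dma(Q)u=-iu$ with $u\ne0$, then \eqref{lag2} gives $\Div Z_{u\otimes u^*}=2|u|^2$. By Proposition \ref{geom}(ii), $D$ is not essentially forward complete.

Conversely, suppose that $D$ is not essentially forward complete. By Proposition \ref{geom}(ii) and Section 2.1, there is a smooth positive definite current with positive flux. The Hermitian case of Theorem \ref{rank} gives a smooth $u\in L^2(E)$ such that $u\otimes u^*$ is a current with positive flux. Put $Y=Z_{u\otimes u^*}$, and let $h,\nu,\Phi_s,T$ be as in Lemma \ref{flow} for this current. The function $T$ is positive and lower semicontinuous, hence bounded away from zero on compact sets.

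\emph{Step 1: a tube.} By Lusin's theorem choose a compact $K\subset\{T<\infty\}$ of positive measure on which $T$ is continuous. Put
\[
\Gamma=\{\Phi_s(x):x\in K,\ 0\le s<T(x)\}.
\]
Since $T(\Phi_s(x))=T(x)-s$, a given compact set can be met only at times $s\le T(x)-\delta$, for some $\delta>0$. These pairs $(x,s)$ form a compact set, so $\Gamma$ is closed. Zeros of $Y$ have infinite lifetime, so $u\ne0$ on $\Gamma$.

By \eqref{liou}, the measure
\[
\chi\mapsto\int_K\int_0^{T(x)}\chi(\Phi_s(x))\,ds\,d\nu(x)
\]
has a bounded density $\rho\ge0$ with respect to $\nu$, vanishing outside $\Gamma$. Applying it to $h^{-1}Y\chi$ with $\chi\in C_c^\infty(M)$ gives $\int\rho\,Y\chi\,d\mu=-\int_K\chi\,d\nu$. That is,
\[
\Div(\rho Y)=h1_K.
\]

\emph{Step 2: a potential near the tube.} Let $U\subset\{u\ne0\}$ be any open neighbourhood of $\Gamma$. Choose a smooth $\zeta:M\to[0,1]$, supported in $U$ and equal to $1$ on a closed neighbourhood $\Gamma'$ of $\Gamma$. Choose $\omega=\sum\eps_k\psi_k$ with $\eps_k>0$ so small that $u_0=\zeta\omega u$ belongs to $\dom\Dmi(0)$. Note that $u_0\ne0$ on $\Gamma'$.

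By Lemma \ref{fried} there is a smooth $\rho_1\ge0$, supported in $\Gamma'$, such that $(\rho_1-\rho)u\in L^2$ and the error $g_1=\Div(\rho_1Y)-h1_K$ satisfies
\[
\bigl\|g_1/|u_0|\bigr\|_{L^2(\Gamma')}\|u_0\|_{L^2}<\nu(K).
\]
The section $y=\zeta(\rho_1+\omega^2)^{1/2}u$ is smooth and square integrable. It satisfies $|y|\ge|u_0|$ and $y\otimes y^*=\rho_1u\otimes u^*+u_0\otimes u_0^*$. By \eqref{lag2},
\[
g:=\Div Z_{y\otimes y^*}=h1_K+g_1-2\im\langle Du_0,u_0\rangle.
\]
The last term has integral zero because $\Dmi(0)$ is symmetric. Hence $\int g\,d\mu>0$. On the set $\{y\ne0\}=\{u_0\ne0\}$,
\[
\frac{|g|}{|y|}\le\frac{h1_K+|g_1|}{|u_0|}+2|Du_0|\in L^2.
\]
Put $f=-igy/(2|y|^2)$ on this set and $f=0$ elsewhere. By \eqref{lag2}, the number $\langle f-Dy,y\rangle$ is real. So $qy=f-Dy$ has a Hermitian solution a.e.

Lemma \ref{pot}, with $v=f'=0$, gives a smooth Hermitian $Q$ with $y\in\dom\Dma(Q)$. Multiplying $Q$ by a cut-off function, we may assume that $\supp Q\subset U$. Moreover
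\[
\im(\Dma(Q)y,y)=-\tfrac12\int g\,d\mu<0.
\]
By von Neumann's formula the left side equals $\|y_+\|^2-\|y_-\|^2$, where $y_\pm$ are the components of $y$ in $\ker(\Dma(Q)\mp i)$. Thus $n_-(Q)>0$.

\emph{Step 3: infinitely many tubes.} Let $d\ge2$. Choose $\tau>0$ such that $\Lambda=\{\tau<T<\infty\}$ has positive measure. The fibres of the Borel map $x\mapsto\Phi_{T(x)-\tau}(x)$ on $\Lambda$ are the intersections of $\Lambda$ with trajectories, and these are null sets. So the image of $\nu|_\Lambda$ has no atoms. Hence $\Lambda$ contains Borel sets $\Lambda_1,\Lambda_2,\dots$ of positive measure, no two of which meet the same trajectory.

Passing to a subset of $\Lambda_k$ of positive measure and moving it by the flow, we may assume that $T\le1/k$ on it. Choose the compact set of Step 1 inside $\Lambda_k$. The resulting tubes are closed, disjoint and locally finite, so they have disjoint locally finite neighbourhoods $U_k$. Step 2 gives $y_k$ and $Q_k$ supported in $U_k$. For $Q=\sum Q_k$, the form $\im(\Dma(Q)y,y)$ is negative definite on the span of the $y_k$. The map $y\mapsto y_-$ is therefore injective on this span, and $n_-(Q)=\infty$.
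\end{proof}

\subsection{Dirac operators and examples}

\begin{lemma}\label{riem}
Let $M$ be a connected Riemannian manifold, and suppose that $C^{-1}|\xi|\le\|\sigma(\xi)\|\le C|\xi|$ for real $\xi$ and some constant $C$. Then $D$ is essentially complete if and only if $M$ is complete.
\end{lemma}

\begin{proof}
Escape curves have finite length, so there are none if $M$ is complete. Otherwise some geodesic of finite length leaves every compact set. Divide it by points $x_k$ into arcs, each lying in a convex normal neighbourhood. Move each $x_k$ within a sufficiently small ball, of radius at most $2^{-k}$. The resulting broken geodesic has finite length and leaves every compact set. At speed $C^{-1}$ it is an escape curve.

Let $N$ be a null set. The map sending the two endpoints of a segment to the point dividing it in a fixed ratio is a submersion. By Fubini's theorem, the segment avoids $N$ for almost every pair of endpoints. So if the vertices are chosen independently and uniformly in their balls, the whole curve avoids $N$ with probability one.
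\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\xi'$ is orthogonal to $\xi$ and both are nonzero, then $\sigma(\xi')$ is invertible and anticommutes with $\sigma(\xi)$. Hence both $|\xi|$ and $-|\xi|$ are eigenvalues of $\sigma(\xi)$. The three kinds of escape curves therefore coincide. Apply Lemma \ref{riem} and Theorem \ref{thC}.
\end{proof}

\begin{remark}
(i) \emph{Essential completeness is weaker than the existence of a complete metric dominating the symbol.} On $\R^2\setminus\{0\}$ let
\[
\sigma(\xi)=\begin{pmatrix}0&\xi_1-ia\xi_2\\ \xi_1+ia\xi_2&0\end{pmatrix},
\]
where $a$ is smooth, $0\le a\le1$, $a=0$ near the origin and $a=1$ for $|x|\ge1$. Every escape curve ends by running along the null set $\{x_2=0\}$. So \eqref{main} holds for all $Q$. On the other hand, let $\chi$ have compact support and $\|\sigma(d\chi)\|\le\eps$. Integrating along the axis from the origin gives $|\chi|\le3\eps$ near $(2,0)$. Thus there are no cut-off functions with uniformly small commutators.

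(ii) \emph{Hermitian and general potentials have different criteria.} On $\R$ let $D=D^\dagger$ have $\sigma(dx)=\operatorname{diag}(a,-b)$. Take $a,b$ smooth, positive and equal to $1$ on $\R_-$, with
\[
\int_0^\infty\frac{dx}a=\int_0^\infty\frac{dx}b=\infty,\qquad\int_0^\infty\frac{dx}{\max(a,b)}<\infty.
\]
There are no forward or backward escape curves, so $\Dmi(Q)$ is selfadjoint for all Hermitian $Q\in L^\infty_\loc$. But a solution of $\dot\gamma=\max(a,b)(\gamma)$ is an escape curve avoiding every null set. Hence \eqref{main} fails for some smooth $Q$.

(iii) \emph{Theorem \ref{thB} fails for non-Hermitian symbols.} On $\C$ let $D=b\,\partial/\partial\bar z$, where $z=x+iy$ and $b=1+x^2/(1+x^4y^2)$. The real axis has finite length in the metric $|dz|/b$. By Lemma \ref{riem}, $D$ is not essentially complete. Let $\beta\in C_c^\infty(\R)$ equal $1$ near $0$, and put
\[
\chi(z)=(\beta(x)+iy\beta'(x))\beta(y),\qquad\chi_k(z)=\chi(z/k).
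\]
Then $|\partial\chi/\partial\bar z|\le C\min(1,|y|)$. Since $(b-1)|y|\le1$, this gives $\|\sigma(d\chi_k)\|\le C/k+C/k^2$. So condition (iv) of Theorem \ref{thA} holds, and \eqref{main} is valid for all $Q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADS} L.~Ambrosio, S.~Di Marino, G.~Savar\'e, On the duality between $p$-modulus and probability measures, J. Eur. Math. Soc. 17 (2015), 1817--1853.

\bibitem{BB} C.~B\"ar, W.~Ballmann, Boundary value problems for elliptic differential operators of first order, arXiv:1101.1196.

\bibitem{BBa} C.~B\"ar, L.~Bandara, First-order elliptic boundary value problems on manifolds with non-compact boundary, arXiv:2401.17784.

\bibitem{BKMMW} B.~M.~Brown, M.~Klaus, M.~Malamud, V.~Mogilevskii, I.~Wood, Weyl solutions and J-selfadjointness for Dirac operators, arXiv:1712.10140.

\bibitem{CG} R.~Cascaval, F.~Gesztesy, $J$-self-adjointness of a class of Dirac-type operators, J. Math. Anal. Appl. 294 (2004), 113--121.

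\bibitem{Ch} P.~R.~Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, J. Funct. Anal. 12 (1973), 401--414.

\bibitem{CM} M.~G.~Cowling, A.~Martini, Sub-Finsler geometry and finite propagation speed, arXiv:1205.4087.

\bibitem{DJS} E.~Durand-Cartagena, J.~A.~Jaramillo, N.~Shanmugalingam, The $\infty$-Poincar\'e inequality in metric measure spaces, Michigan Math. J. 61 (2012), 63--85.

\bibitem{Fr} K.~O.~Friedrichs, The identity of weak and strong extensions of differential operators, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem{Ga} M.~P.~Gaffney, A special Stokes's theorem for complete Riemannian manifolds, Ann. of Math. 60 (1954), 140--145.

\bibitem{Gr} M.~Gromov, Partial Differential Relations, Springer, 1986.

\bibitem{Hi} M.~W.~Hirsch, Differential Topology, Springer, 1976.

\bibitem{LM} M.~Lesch, M.~Malamud, On the deficiency indices and self-adjointness of symmetric Hamiltonian systems, J. Differential Equations 189 (2003), 556--615.

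\bibitem{Ne} E.~Nelson, Topics in Dynamics I: Flows, Princeton University Press, 1969.

\bibitem{NN} G.~Nenciu, I.~Nenciu, On essential self-adjointness for first order differential operators on domains in $\R^d$, J. Spectr. Theory 10 (2020), 1253--1276.

\bibitem{Pa} E.~Yu.~Panov, On symmetric systems of transport equations, arXiv:2608.19835.

\bibitem{Wo} J.~A.~Wolf, Essential self-adjointness for the Dirac operator and its square, Indiana Univ. Math. J. 22 (1973), 611--640.

\end{thebibliography}

\end{document}
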